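\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large Contact singularities of slow-fast systems via Cramer's rule}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short derivation of the coordinate-independent defining equations for contact singularities of all orders in slow-fast systems with layer problem $z'=N(z)f(z)$, which were proposed by Lizarraga, Marangell and Wechselberger. We let the nullvector of $Df\,N$ vary with the basepoint as a column of the adjugate. Cramer's rule then removes all but one fast direction, and the fast fibers never have to be straightened. The equations are recovered as originally stated for one fast variable and any order, and for folds with any number of fast variables. For every other number of fast variables and order we give a counterexample to the original statement, and the same proof supplies the corrected equations.
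\end{abstract}

\section{Introduction}

Folds and cusps of the critical manifold mark places where a slow-fast system can pass from slow to fast motion. They are easy to recognise in a {\it standard} system
\[
x'=\eps G(x,y,\eps),\qquad y'=f(x,y),\qquad (x,y)\in\R^k\times\R .
\]
The fast fiber through a point of $\{f=0\}$ has contact of order $c$ with this set when $D_y^{c+1}f$ is the first nonzero $y$-derivative there. The slow variables unfold the contact versally when the covectors $D_xD_y^jf$, $0\le j<c$, are independent.

In a {\it nonstandard} system no slow variables are given. One only has a layer problem
\begin{equation}\label{eq:layer}
z'=h(z)=N(z)f(z),\qquad z\in\R^n,\quad f(z)\in\R^m,
\end{equation}
with critical manifold $S=f^{-1}(0)$. Liebscher \cite{liebscher} connected the case $m=1$ with singularity theory, Jelbart and Wechselberger \cite{jw} studied the contact order in the plane, and Wechselberger \cite{wechselberger} obtained defining equations for contact folds in any dimension. The main result of Lizarraga, Marangell and Wechselberger \cite[Lemmas 5--8]{lmw} treats all orders. Let $z_0\in S$ be a point where $Df\,N$ has corank one, with left and right nullvectors $l$ and $r$. Their Lemma 8 characterises a contact point of order $c$ that is versally unfolded by the slow variables by the conditions $\rank Df=m$ and
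\begin{gather}
l\,\nabla_{Nr}^jf=0\quad(0\le j\le c),\qquad l\,\nabla_{Nr}^{c+1}f\ne0,\label{eq:order}\\
\rank C_0=c,\qquad C_0=\begin{pmatrix} l\,Df\\ l\,D\nabla_{Nr}f\\ \vdots\\ l\,D\nabla_{Nr}^{c-1}f\end{pmatrix},\label{eq:oldrank}
\end{gather}
all evaluated at $z_0$. Their argument uses Montaldi's theory of contact \cite{montaldi}, straightens the fast fibers, changes variables again to isolate the contact direction, and transports Taylor coefficients back through both transformations.

A small example shows both a difficulty with these conditions and a way to a shorter proof. Take
\begin{equation}\label{eq:ex}
x_1'=x_2'=0,\qquad v'=x_1+x_2v+vw+av^3,\qquad w'=v^2-w .
\end{equation}
At the origin $l=(1,0)$ and $r=(1,0)^T$, and \eqref{eq:order}--\eqref{eq:oldrank} hold with $c=2$ exactly when $a\ne0$. However, eliminating $w=v^2$ leaves $x_1+x_2v+(1+a)v^3$, so the origin is a cusp exactly when $a\neq-1$. For $a=-1$ the fiber $x=0$ contains a whole parabola of equilibria. The constant vector $r$ has failed to follow this parabola. The first column of the adjugate of $Df\,N$ is $-(1,2v)^T$, and it does follow it.

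Our main goal is to prove the defining equations from this observation. Theorem \ref{thm:main} gives \eqref{eq:order} for all $m$ and $c$, with $r=r(z)$ a column of $\adj(Df\,N)(z)$. It gives \eqref{eq:oldrank} with the first row $l\,Df$ replaced by all of $Df$, and full rank required. The proof rests on Cramer's rule and one short induction. Beyond elementary calculus, it uses only the versality test for functions of one variable, which \cite{lmw} also uses.

Our second goal is to settle when the two modifications matter. If $m=1$ or $c=1$ they change nothing, and we obtain Lemma 8 of \cite{lmw} as stated there. For every $m\ge2$ and $c\ge2$ that statement is false (Section \ref{sec:counter}), so in those cases it is the corrected version that we prove. The applications in \cite{lmw} all have $m=1$ and are unaffected.

The devices used here come from singularity theory. Saji, Umehara and Yamada recognise Morin singularities by repeatedly differentiating a determinant along a null vector field \cite[Theorem A.1]{suy1}. They also compare different null fields by working modulo lower derivatives \cite[Section 2]{suy2}. Lemma \ref{lem:ideals} is an argument of that type, and the underlying chains of ideals go back to Boardman \cite{boardman}. For systems in standard form, the functions in Lemma \ref{lem:cramer} are Jeffrey's $\mathcal B$ determinants \cite{jeffrey1,jeffrey2}. What we add is the use of these ideas for \eqref{eq:layer}, where no parameters are singled out and a fast foliation need not exist.

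Section \ref{sec:setting} fixes the setting. Section \ref{sec:contact} contains the definitions, the proof, and explicit formulas for folds and cusps. Section \ref{sec:examples} gives examples, and Section \ref{sec:conclusion} concludes.

\section{Multiple-timescale dynamical systems}\label{sec:setting}

\subsection{The nonstandard formulation}

Let $z'=h(z)+\eps G(z,\eps)$ be a smooth system on $\R^n$, let $1\le k<n$, and put $m=n-k$. We keep the local hypotheses of \cite{lmw}.

\begin{assumption}\label{ass}
We have $h=Nf$, where $f:\R^n\to\R^m$ is a smooth submersion and $N$ is a smooth $n\times m$ matrix function of rank $m$ along $S=f^{-1}(0)$.
\end{assumption}

Near $S$, the columns of $N$ span the {\it fast bundle} $E$, of rank $m$. Along $S$ we have $Dh=N\,Df$, so there $E$ is the range of $Dh$. For a vector field $Y$ we write $\nabla_Y\xi=D\xi\,Y$, and $\nabla_Y^j$ is the $j$-fold iterate of this operator.

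\begin{remark}\label{rem:nofoliation}
Assumption \ref{ass} does not guarantee that the system can be put in standard form. In coordinates $(x,v,w_1,w_2)$ take $f=(x+v^2,w_1,w_2)$, and let $N$ have columns $\partial_v$, $\partial_{w_1}+w_2\partial_x$ and $-\partial_{w_2}$. Suppose that a function $L$ satisfies $DL\,h=0$. The linear terms of this identity give $DL(0)=\lambda\,dx$, and the coefficient of $w_1w_2$ then gives $\lambda=0$. So there is no slow coordinate at the origin, and our definitions will not presuppose one.
\end{remark}

\subsection{The contact set}

\begin{definition}
Put $A=Df\,N$ and $\delta=\det A$. The {\it contact set} is
\[
F=\{z\in S:\rank A(z)=m-1\}.
\]
\end{definition}

From now on we fix $z_0\in F$ and work with smooth germs at $z_0$. The space $E_{z_0}\cap T_{z_0}S=N(z_0)\ker A(z_0)$ is a line, the {\it contact direction}. Since $A(z_0)$ has corank one, its adjugate is nonzero. We choose
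\begin{equation}\label{eq:r}
r(z)=\text{a fixed column of }\adj A(z)\text{ with }r(z_0)\ne0,
\end{equation}
and a constant row vector $l\ne0$ with $lA(z_0)=0$. For $m=1$ we have $r\equiv1$.

\section{Contact between the fast fibers and the critical manifold}\label{sec:contact}

\subsection{$A_c$ contact singularities and their unfoldings}

In \cite{lmw} the contact order is measured along a one-dimensional center manifold of the layer flow, and the object unfolded is the scalar equation in that direction. We make this precise in a way that applies at every point of $F$.

\begin{definition}
A {\it reducing manifold} is a germ at $z_0$ of a $(k+1)$-dimensional submanifold $W\supset S$ such that $T_{z_0}W+E_{z_0}=\R^n$. The integral curves of the line field $TW\cap E$ on $W$ are its {\it fast curves}.
\end{definition}

Choose flow-box coordinates $(u,v)\in\R^k\times\R$ on $W$, centered at $z_0$, in which the fast curves are $u=\text{const}$. The $u$ are the {\it slow variables}. Write $\alpha_u(v)$ for the point with coordinates $(u,v)$. Choose also a submersion $(g,w)$ with values in $\R\times\R^{m-1}$ such that
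\[
W=\{w=0\},\qquad S=\{g=0,\ w=0\},
\]
and put $\varphi(u,v)=g(\alpha_u(v))$. By Hadamard's lemma, the components of $f$ and those of $(g,w)$ both generate the ideal of germs vanishing on $S$. Thus $f$ is an invertible matrix function times $(g,w)$, and
\begin{equation}\label{eq:phi}
f(\alpha_u(v))=\varphi(u,v)\,b(u,v),\qquad b(0,0)\neq0 .
\end{equation}

\begin{definition}\label{def:order}
The point $z_0$ has {\it contact order $c$} if the contact map $f\circ\alpha_0$ has an $A_c$ singularity, that is, if its first nonzero derivative at $0$ has order $c+1$. It is {\it slow-generic} if, in addition, $\varphi$ is a versal unfolding of $\varphi(0,\cdot)$ with parameters $u$. Slow-generic points of orders one and two are {\it contact folds} and {\it contact cusps}.
\end{definition}

By \eqref{eq:phi}, contact order $c$ means that
\begin{equation}\label{eq:phiorder}
D_v^j\varphi(0,0)=0\quad(0\le j\le c),\qquad D_v^{c+1}\varphi(0,0)\ne0 .
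\end{equation}
By the versality test recalled in Appendix \ref{app}, such a point is slow-generic if and only if the $c\times k$ matrix
\begin{equation}\label{eq:M}
\Lambda=\big(D_uD_v^j\varphi(0,0)\big)_{0\le j\le c-1}
\end{equation}
has rank $c$. Theorem \ref{thm:main} will show that none of the choices matters. The next two remarks compare the definition with the usual ones and are not used in the proof.

\begin{remark}[Center manifolds]
For $m=1$, $W$ is a neighborhood of $z_0$ and the fast curves are the orbits of the desingularised layer problem $z'=N(z)$. For general $m$, suppose that $0$ is a simple eigenvalue of $A(z_0)$ and is its only eigenvalue on the imaginary axis. A local center manifold $W^c$ of \eqref{eq:layer} then has dimension $k+1$ and contains the equilibria $S$. It is transverse to $E_{z_0}$, which contains the hyperbolic subspace. Since $h$ lies in $TW^c\cap E$, equation \eqref{eq:phi} shows that the layer flow on $W^c$ is
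\[
u'=0,\qquad v'=\kappa(u,v)\,\varphi(u,v),\qquad \kappa(0,0)\ne0 .
\]
So $\alpha_0$ is a one-dimensional center manifold through $z_0$, and $\varphi$ is the center equation up to a nonvanishing factor.

In general $W^c$ is only of class $C^q$, with $q$ finite but as large as we wish. Write it as a graph over its tangent space, in coordinates in which $S$ is linear, and replace the graphing function by its Taylor polynomial of degree $q\ge c+2$. This gives a smooth reducing manifold with the same derivatives in \eqref{eq:phiorder} and \eqref{eq:M}.
\end{remark}

\begin{remark}[Full fast fibers]
Suppose that, as in the proofs of \cite{lmw}, there is a submersion $L$ into $\R^k$ with $L(z_0)=0$ and $DL\,N=0$. We may then take $u=L$ and extend $v$ off $W$, so that $(u,v,w)$ are coordinates on $\R^n$. As $g-\varphi(u,v)$ vanishes on $\{w=0\}$, the map $f$ is an invertible matrix function times $(\varphi(u,v),w)$. The family of contact maps between $S$ and the $m$-dimensional fibers $\{L=u\}$ is therefore contact equivalent to the trivial suspension $(\varphi,w)$ of $\varphi$. Thus Definition \ref{def:order} also describes the contact of the full fibers with $S$, and its unfolding by $L$.
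\end{remark}

\subsection{Computing the contact order}

Let $W$, $g$, $w$ be as above. By transversality $Dw$ maps $E$ onto $\R^{m-1}$. Hence $E$ has a frame consisting of a vector field $V$ and the columns of an $n\times(m-1)$ matrix function $Z$, with
\[
\nabla_Vw=0,\qquad Dw\,Z=I .
\]
On $W$, the field $V$ spans $TW\cap E$. This line contains the contact direction at $z_0$, so $V(z_0)$ is tangent to $S$. Define ideals of function germs by
\begin{equation}\label{eq:ideals}
\mathcal I_j=\langle\, w,\ g,\ \nabla_Vg,\ \dots,\ \nabla_V^jg\,\rangle,\qquad j\ge0 .
\end{equation}
Then $\mathcal I_0$ is the ideal of $S$. By the product rule, $\mathcal I_{j+1}$ is generated by $\mathcal I_j$ and $\nabla_V\mathcal I_j$.

\begin{lemma}\label{lem:ideals}
The ideals $\mathcal I_j$ do not depend on the choice of $W$, $g$, $w$ and $V$.
\end{lemma}

\begin{proof}
Mark a second choice by tildes, so that $\tilde{\mathcal I}_0=\mathcal I_0$. Expanding $\tilde V$ in the first frame gives
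\begin{equation}\label{eq:expand}
\tilde V=aV+Z\,\nabla_{\tilde V}w
\end{equation}
for some function $a$. The components of $\nabla_{\tilde V}w$ lie in $\tilde{\mathcal I}_1$, because those of $w$ lie in $\tilde{\mathcal I}_0$. They vanish at $z_0$, because $\tilde V(z_0)$ is tangent to $S$. Hence $a(z_0)\ne0$, and for every $\xi\in\tilde{\mathcal I}_j$,
\[
\nabla_V\xi=a^{-1}\big(\nabla_{\tilde V}\xi-D\xi\,Z\,\nabla_{\tilde V}w\big)\in\tilde{\mathcal I}_{j+1}.
\]
By induction $\mathcal I_j\subset\tilde{\mathcal I}_j$ for all $j$. The reverse inclusion follows by symmetry.
\end{proof}

We are now free to compute with the most convenient reducing manifold, and Cramer's rule provides one.

\begin{lemma}\label{lem:cramer}
Suppose that $r$ in \eqref{eq:r} is the $i$th column of $\adj A$, and let $e_i$ be the $i$th unit vector. Then $l_i\ne0$ and
\begin{equation}\label{eq:cramer}
\nabla_{Nr}^jf=(\nabla_{Nr}^{j-1}\delta)\,e_i\qquad(j\ge1).
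\end{equation}
Moreover,
\begin{equation}\label{eq:gens}
\mathcal I_j=\langle\, f,\ l\,\nabla_{Nr}f,\ \dots,\ l\,\nabla_{Nr}^jf\,\rangle\qquad(j\ge0).
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla_{Nr}f=Ar=\delta e_i$, which gives \eqref{eq:cramer}. Up to sign, the entries of $r$ are the maximal minors of $A$ with row $i$ deleted. The remaining rows are therefore independent at $z_0$. It follows that $l_i\ne0$, and that $w=(f_p)_{p\ne i}$ defines a reducing manifold. For this manifold we may take $g=f_i$ and $V=Nr$, since $Nr$ is nonzero and $\nabla_{Nr}w=0$. Now \eqref{eq:ideals} becomes \eqref{eq:gens}, because $l\,\nabla_{Nr}^jf=l_i\nabla_{Nr}^jf_i$ for $j\ge1$.
\end{proof}

\subsection{Slow unfoldings of contact points of any order}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold, let $z_0\in F$ and $c\ge1$, and let $r$ and $l$ be chosen as in Section \ref{sec:setting}. For every reducing manifold the following hold.
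\begin{itemize}
\item[(a)] The point $z_0$ has contact order $c$ if and only if
\[
l\,\nabla_{Nr}^jf|_{z_0}=0\quad(0\le j\le c),\qquad l\,\nabla_{Nr}^{c+1}f|_{z_0}\ne0 .
\]
The same statement holds with $l$ deleted.
\item[(b)] A point of contact order $c$ is slow-generic if and only if the $(m+c-1)\times n$ matrix
\[
\mathcal C=\left.\begin{pmatrix} Df\\ l\,D\nabla_{Nr}f\\ \vdots\\ l\,D\nabla_{Nr}^{c-1}f\end{pmatrix}\right|_{z_0}
\]
has rank $m+c-1$.
\end{itemize}
\end{theorem}

\begin{proof}
Given the reducing manifold $W$, scale $V$ so that $V=\partial_v$ on $W$. Then $\nabla_V^jg$ restricts to $D_v^j\varphi$ on $W$. We compare the generators \eqref{eq:ideals} and \eqref{eq:gens} of $\mathcal I_j$.

(a) All members of an ideal vanish at $z_0$ exactly when its generators do. By \eqref{eq:ideals}, condition \eqref{eq:phiorder} says that all members of $\mathcal I_c$ vanish at $z_0$ and some member of $\mathcal I_{c+1}$ does not. By \eqref{eq:gens}, the displayed condition says the same. Deleting $l$ makes no difference, by \eqref{eq:cramer}.

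(b) The members of $\mathcal I_{c-1}$ vanish at $z_0$. By the product rule, their differentials at $z_0$ form a vector space that is spanned by the differentials of any set of generators. By \eqref{eq:gens} its dimension is $\rank\mathcal C$. By \eqref{eq:ideals} its dimension is $m-1$, contributed by $Dw$, plus the rank of the remaining differentials on $\ker Dw(z_0)=T_{z_0}W$. These restrictions are $(D_uD_v^j\varphi,\ D_v^{j+1}\varphi)(0,0)$ for $0\le j\le c-1$, and their last entries vanish by \eqref{eq:phiorder}. Hence $\rank\mathcal C=m-1+\rank\Lambda$, and (b) follows from the test \eqref{eq:M}.
\end{proof}

For $m=1$ we have $r\equiv1$ and may take $l=1$, so that $\mathcal C=C_0$. Theorem \ref{thm:main} is then exactly Lemmas 5--8 of \cite{lmw}. For any $m$, equation \eqref{eq:cramer} lets us replace $l\,\nabla^j_{Nr}f$ by $\nabla_{Nr}^{j-1}\delta$ for $j\geq1$, so $l$ need not be computed.

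\begin{remark}
The result depends only on $h$, and not on its factorization. For a second factorization, the two fast bundles agree along $S$ with the range of $Dh$. The right-hand side of \eqref{eq:expand} then gains a vector field with components in $\mathcal I_0$, and the proof of Lemma \ref{lem:ideals} goes through unchanged.
\end{remark}

\subsection{Contact folds and contact cusps}

In low orders the conditions can be written with a constant nullvector, as in \cite[Lemmas 6 and 7]{lmw}. Let $r_0\ne0$ be a constant vector with $A(z_0)r_0=0$, and put $\nabla_0=\nabla_{Nr_0}$. Thus
\[
\nabla_0^2f=D^2f(Nr_0,Nr_0)+Df\,DN(Nr_0,r_0).
\]

\begin{lemma}\label{lem:low}
With all quantities evaluated at $z_0\in F$:
\begin{itemize}
\item[(a)] $z_0$ is a contact fold if and only if $l\,\nabla_0^2f\ne0$.
\item[(b)] $z_0$ is a contact cusp if and only if $l\,\nabla_0^2f=0$,
\[
l\big(\nabla_0^3f+2\nabla_0\nabla_{Ns}f+\nabla_{Ns}\nabla_0f\big)\ne0,
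\qquad
\rank\begin{pmatrix}Df\\ l\,D\nabla_0f\end{pmatrix}=m+1,
\]
where $s$ is any constant vector with $A(z_0)s=-\nabla_0^2f(z_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Rescaling $r_0$ does not affect the conditions, so we may write $r=r_0+\rho$ with $\rho(z_0)=0$. Then
\[
\nabla_{Nr}f=\nabla_0f+A\rho,\qquad p:=l\,\nabla_{Nr}f=l\,\nabla_0f+(lA)\rho .
\]
Both $lA$ and $\rho$ vanish at $z_0$, so $Dp=l\,D\nabla_0f$ there. Hence $l\,\nabla_{Nr}^2f=l\,\nabla_0^2f$ at $z_0$, and the matrix in (b) is $\mathcal C$ for $c=2$. For $c=1$ the matrix $\mathcal C=Df$ always has full rank. This proves (a).

Now let $l\,\nabla_0^2f(z_0)=0$. Then $\nabla_{Nr}^2f(z_0)=0$ by \eqref{eq:cramer}. Differentiating the first identity above along $Nr_0$ shows that $s=\nabla_0\rho(z_0)$ solves the equation in (b). At $z_0$ we obtain
\[
l\,\nabla_{Nr}^3f=\nabla_0(\nabla_0p+Dp\,N\rho)=\nabla_0^2p+Dp\,Ns
=l\,\nabla_0^3f+2\,l\,\nabla_0(As)+l\,\nabla_{Ns}\nabla_0f ,
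\]
and $As=\nabla_{Ns}f$. Any other solution $s$ differs by a multiple of $r_0$. This changes the last expression by a multiple of $l\,\nabla_0^2f(z_0)=0$.
\end{proof}

Part (a) is the fold criterion of \cite{wechselberger} and \cite[Lemma 6]{lmw}, and it is \eqref{eq:order}--\eqref{eq:oldrank} for $c=1$. The terms containing $s$ in part (b) are absent from \cite[Lemma 7]{lmw}. For constant $N$ they reduce to the familiar center manifold correction to the cubic coefficient at a cusp \cite{kuznetsov}.

\section{Examples}\label{sec:examples}

\subsection{Standard slow-fast systems}\label{sec:counter}

In this subsection $N$ consists of the coordinate fields of the fast variables $(v,w)$, the map $f$ is the right-hand side of the fast equations, and $z_0=0$. The examples show that neither modification of \eqref{eq:order}--\eqref{eq:oldrank} can be dropped.

\subsubsection{The rank condition}

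Fix $m\ge2$, $c\ge2$ and $k\ge c-1$, and consider
\[
x'=0,\qquad v'=v^{c+1}+w_1v^{c-1}+\sum_{j=1}^{c-1}x_jv^{j-1},\qquad w'=-w,
\]
with $x\in\R^k$ and $w\in\R^{m-1}$. The first column of $\adj A$ is the constant vector $\pm e_1$, so here it does not matter whether $r$ is allowed to vary. With $l=e_1^T$, condition \eqref{eq:order} holds. The rows of $C_0$ are nonzero multiples of $dx_1,\dots,dx_{c-1},dw_1$, so \eqref{eq:oldrank} holds too.

Nevertheless the origin is not slow-generic. On the center manifold $\{w=0\}$ we have $\varphi=v^{c+1}+\sum_{j=1}^{c-1} x_jv^{j-1}$, and no slow variable produces the term $v^{c-1}$. For $k=c-1$ there are not even enough slow variables. Condition \eqref{eq:oldrank} has counted the fast variable $w_1$ as a parameter. The matrix $\mathcal C$ detects this, since its rank is $m+c-2$. The gap in \cite{lmw} is at the step where an $n\times k$ right factor is removed from the matrix of slow derivatives, which can raise the rank.

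\subsubsection{The nondegeneracy condition}

For system \eqref{eq:ex}, the constant vector $r_0=(1,0)^T$ gives $\nabla_0^2f=(0,2)^T$ and $l\,\nabla_0^3f=6a$ at the origin. We have $A(0)=\operatorname{diag}(0,-1)$, so we may take $s=(0,2)^T$. The cubic coefficient in Lemma \ref{lem:low}(b) is then $6a+4+2=6(1+a)$, in agreement with the elimination of $w$. The rows $dx_1$, $-dw$, $dx_2+dw$ are independent, so the origin is a contact cusp exactly when $a\ne-1$. With constant $r$, condition \eqref{eq:order} misses the cusp at $a=0$ and accepts the point of infinite order at $a=-1$, whichever rank condition is used.

\subsection{The three-component oscillator}

The negative feedback model of \cite[Section 4.2]{lmw} has coordinates $(x,y,z)$, parameters $\alpha_1,\alpha_3>0$ and $\alpha_2>1$, and
\[
f=y,\qquad N=\Big(\alpha_1\big(\tfrac1{1+z^2}-x\big),\ \alpha_2x-1,\ \alpha_3(y-z)\Big)^T .
\]
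Here $\delta=\alpha_2x-1$ and $\nabla_N\delta=\alpha_1\alpha_2\big(\tfrac1{1+z^2}-x\big)$. The line $F=\{y=0,\ x=1/\alpha_2\}$ thus consists of contact folds, except where $z^2=\alpha_2-1$. At those two points
\[
\nabla_N^2\delta=\frac{2\alpha_1\alpha_3(\alpha_2-1)}{\alpha_2}\ne0,
\]
and $Df=dy$ and $D\delta=\alpha_2\,dx$ are independent. Both points are contact cusps, which confirms the cusp found in \cite{lmw}.

\section{Concluding remarks}\label{sec:conclusion}

The order of a contact point and its slow unfolding can both be read from the chain of ideals $\mathcal I_0\subset\mathcal I_1\subset\cdots$. A center manifold gives generators with a dynamical meaning, and the adjugate of $Df\,N$ gives generators that can be computed. The defining equations express the fact that these generate the same ideals. If $N$ and $f$ are polynomial, then so are all the test functions.

As in \cite{lmw}, the results concern the layer problem at points of corank one. At higher corank the adjugate vanishes and this method does not apply.

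\appendix
\section{Appendix}\label{app}

Let $\varphi(u,v)$, with $u\in\R^k$ and $v\in\R$, be a smooth germ at the origin, and put $\varphi_0=\varphi(0,\cdot)$. The unfolding $\varphi$ is {\it versal} for contact equivalence if every smooth unfolding $\psi(\mu,v)$ of $\varphi_0$ can be written as
\[
\psi(\mu,v)=\kappa(\mu,v)\,\varphi\big(U(\mu),Y(\mu,v)\big)
\]
with smooth germs satisfying $\kappa(0,v)=1$, $U(0)=0$ and $Y(0,v)=v$.

The classical versality theorem \cite[\S8]{agv} states that $\varphi$ is versal if and only if the germs $D_{u_i}\varphi(0,\cdot)$, $1\le i\le k$, span the real vector space $\mathcal E_1/\langle\varphi_0,D_v\varphi_0\rangle$. Here $\mathcal E_1$ is the ring of smooth germs in $v$ at $0$. If $\varphi_0$ vanishes to order exactly $c+1$, this ideal is $\langle v^c\rangle$, and the derivatives of orders $0,\dots,c-1$ at $0$ are coordinates on the quotient. Versality is then equivalent to $\rank\Lambda=c$, with $\Lambda$ as in \eqref{eq:M}.

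\end{document}
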